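\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bull}{\hfill\rule{6pt}{6pt}\medskip}

\title{$L^p-L^{p'}$ Estimates for the Schr\"odinger Equation on the Line
without Zero--Energy Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Weder's $L^1-L^\infty$ estimate for the Schr\"odinger
equation on the line, for every real potential in $L^1_1$. The proof consists of
Gronwall's inequality, a Wronskian identity at fixed positive energy, and an
integration by parts. It does not distinguish generic from exceptional
potentials, or low from high energies, and it uses neither Wiener's lemma nor
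transformation operators nor the Marchenko equation. It also gives an explicit
constant that depends only on $\int |x|\,|V(x)|\,dx$.
\end{abstract}

\section{Introduction}

The free Schr\"odinger equation on $\R^n$,
\begin{equation}
i\frac{\partial}{\partial t}u=H_0u,\qquad H_0:=-\Delta,
\end{equation}
has a propagator whose kernel has modulus $(4\pi|t|)^{-n/2}$. Hence $e^{-itH_0}$
maps $L^1$ into $L^\infty$ with norm $O(|t|^{-n/2})$, a bound on which much of
the scattering theory of nonlinear equations rests. Journ\'e, Soffer and Sogge
\cite{JSS} extended it to the continuous subspace of $H_0+V$ for $n\ge3$, under
decay and regularity conditions on $V$ and a spectral condition at zero. This
paper concerns $n=1$.

Let $L^1_\gamma$ be the space of functions with
$\int(1+|x|)^\gamma|V(x)|\,dx<\infty$, and let $W_1$ be the Sobolev space of
functions with $\phi,\phi'\in L^2(\R)$. For real $V\in L^1_1$ we denote by
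$H=-d^2/dx^2+V$ the self--adjoint operator of the closed form
\begin{equation}\label{form}
h(\phi):=\int|\phi'|^2\,dx+\int V|\phi|^2\,dx,\qquad \phi\in W_1.
\end{equation}
Its spectrum consists of finitely many negative eigenvalues and of $[0,\infty)$,
where it is purely absolutely continuous \cite{DT}, \cite[Section 9.7]{Te}. The
projector onto the continuous subspace is therefore
\begin{equation}\label{Pc}
P_c=\mathbf 1_{(0,\infty)}(H).
\end{equation}
The potential is called {\it exceptional} if $-u''+Vu=0$ has a nonzero bounded
solution, and {\it generic} otherwise.

Weder \cite[Theorem 1.1]{We} proved that
$\|e^{-itH}P_c\|_{\B(L^1,L^\infty)}\le Ct^{-1/2}$ for $V\in L^1_\gamma$, with
$\gamma>3/2$ in the generic case and $\gamma>5/2$ in the exceptional case.
Goldberg and Schlag \cite{GS} lowered these exponents to $1$ and $2$, using a
Born series at high energy and Wiener's lemma at low energy. Egorova, Kopylova,
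Marchenko and Teschl \cite{EKMT} reached $\gamma=1$ in both cases, and theirs is
the simplest earlier proof that we know. They show that the scattering
coefficients lie in the unital Wiener algebra. This takes the kernel estimates
for the transformation operators and Wiener's lemma. In the exceptional case it
also takes a lemma going back to Guseinov, which they derive from the Marchenko
equation.

All three proofs divide by the Wronskian $w(k)$ of the Jost solutions at energy
$k^2$, and so they have to determine whether and how $w$ vanishes at $k=0$. Two
observations remove this step. First, the decay $t^{-1/2}$ only requires
amplitudes $A(k)$ for which $A$ and $k\,dA/dk$ are bounded on $(0,\infty)$. Such
amplitudes need not even have a limit at zero. Second, for every potential,
\begin{equation}\label{idea}
\Bigl|k\,\frac{dw}{dk}\Bigr|\le C\,|w(k)|,\qquad k>0 .
\end{equation}
Thus it does not matter how small $w$ is. The reason for (\ref{idea}) is that
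$dw/dk$ is controlled by the size of each Jost solution on the half--line
opposite to the one where it is normalized, and by conservation of flux this
size is at most a constant times $|w|/k$.

We obtain the following theorem. Since $L^1_\gamma\subset L^1_1$ for
$\gamma\ge1$, it contains both cases of Weder's theorem.

\begin{theorem}[The $L^1-L^\infty$ estimate]\label{main}
Let $V\in L^1_1$ be real--valued, and put $\rho:=\int|x|\,|V(x)|\,dx$. Then
\begin{equation}\label{est}
\left\|e^{-itH}P_c\right\|_{\B(L^1,L^\infty)}\le\frac{85\,e^{4\rho}}{\sqrt{|t|}},
\qquad t\neq0 .
\end{equation}
\end{theorem}

\begin{corollary}[The $L^p-L^{p'}$ estimate]\label{Lp}
Under the same assumptions, for $1\le p\le2$ and $\frac1p+\frac1{p'}=1$,
\begin{equation}
\left\|e^{-itH}P_c\right\|_{\B(L^p,L^{p'})}\le
\frac{(85\,e^{4\rho})^{\frac2p-1}}{|t|^{\frac1p-\frac12}},\qquad t\ne0 .
\end{equation}
\end{corollary}

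The constant in (\ref{est}) stays bounded when a generic potential approaches an
exceptional one. It is also invariant under the scaling
$V(x)\mapsto\lambda^2V(\lambda x)$. This uniformity shortens the proof, because
it lets us work with $V\in C_0^\infty$ and pass to the limit at the end. The
same limit covers singular potentials.

\begin{corollary}[Measure potentials]\label{meas}
Let $\mu$ be a finite real Borel measure with $\rho:=\int|x|\,d|\mu|<\infty$,
and define $H$ by {\rm(\ref{form})} with $d\mu$ in place of $V\,dx$. Then
$e^{-itH}\mathbf 1_{(0,\infty)}(H)$ satisfies the bound {\rm(\ref{est})}.
\end{corollary}

This includes $\mu=\sum_{j\in\mathbf Z}\alpha_j\delta_j$ with
$\sum|j\alpha_j|<\infty$. Such arrays were treated in \cite{DDL}, assuming a
finite moment of order greater than one in the generic case and of order two in
general.

Several ingredients below are known, although we prove them. The bounds on
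$m_j$ and $k\dot m_j$ in Lemmas \ref{gron} and \ref{key} go back to Deift and
Trubowitz \cite{DT}. Differentiating the equation in the energy and taking a
Wronskian is a classical device, familiar from the time--delay formula \cite{Sm}.
Lemma \ref{osc} is a standard form of stationary phase. It is a special case of
Lemma 2.2 of Hoshiya and Taira \cite{HT}, who use amplitudes of the same class
for attractive Coulomb--like potentials. The splitting (\ref{cases}) of the
kernel is the one used in \cite{GS} and \cite{EKMT}. An $O(1/k)$ bound for the
derivative of the transmission coefficient is contained in
\cite[Theorem 2.5]{We} for generic $V\in L^1_1$ and for exceptional
$V\in L^1_2$, where it is deduced from low--energy asymptotics. What is new, to
our knowledge, is the direct and uniform bound of Theorem \ref{scat}, the
resulting proof of Theorem \ref{main}, and the dependence of the constant on
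$\rho$ alone. Apart from (\ref{Pc}), we quote only textbook facts, each stated
where it is used.

Theorem \ref{main} and Corollary \ref{Lp} are proved in Section 2, and Corollary
\ref{meas} in Section 3.

\section{The $L^p-L^{p'}$ Estimate}

Until the proof of Theorem \ref{main} we assume that $V\in C_0^\infty(\R)$ is
real, and we put $K:=e^\rho\ge1$. A prime denotes $\partial/\partial x$, a dot
denotes $\partial/\partial k$, and $[u,v]:=u'v-uv'$. Unless stated otherwise,
$k>0$.

The Jost solutions $f_1(x,k)$ and $f_2(x,k)$ are the solutions of
\begin{equation}\label{ode}
-f''+Vf=k^2f
\end{equation}
that equal, respectively, $e^{ikx}$ to the right and $e^{-ikx}$ to the left of
the support of $V$. They solve initial value problems, so they are smooth in
$(x,k)$ and entire in $k$. We set
\[
m_1:=e^{-ikx}f_1,\quad I_1:=[0,\infty),\qquad
m_2:=e^{ikx}f_2,\quad I_2:=(-\infty,0].
\]
The reflection $x\mapsto-x$ preserves $\rho$ and exchanges the two indices. It
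therefore suffices to prove the next two lemmas for $j=1$.

\begin{lemma}\label{gron}
For $j=1,2$ we have $\sup_{I_j}|m_j|\le K$ and $\int_{I_j}|m_j'|\,dx\le K$.
\end{lemma}

\noindent{\it Proof:} The function $m:=m_1$ equals $1$ for large $x$ and solves
\begin{equation}\label{meq}
m''+2ikm'=Vm .
\end{equation}
Hence $(e^{2ikx}m')'=e^{2ikx}Vm$, and $|m'(x)|\le\int_x^\infty|Vm|\,dy$. By
Fubini's theorem, for $x\ge0$,
\[
|m(x)|\le1+\int_x^\infty|m'|\,dy\le G(x):=1+\int_x^\infty y\,|V(y)|\,|m(y)|\,dy .
\]
Thus $-G'\le x|V|G$. Since $G=1$ for large $x$, we get $G\le K$ on $I_1$, which
gives both bounds.\bull

\begin{lemma}\label{key}
For $j=1,2$ and every solution $g$ of {\rm(\ref{ode})},
\begin{equation}\label{keyest}
\bigl|[\dot f_j,g](0)\bigr|\le3K\sup_{I_j}|g| .
\end{equation}
Moreover, $\sup_{I_j}|k\dot m_j|\le2K^3$.
\end{lemma}

\noindent{\it Proof:} Put $q:=e^{ikx}\dot m_1=\dot f_1-ixf_1$, which vanishes
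for large $x$. Differentiating (\ref{meq}) in $k$ gives
\[
q''=(V-k^2)q-2ie^{ikx}m_1' .
\]
Therefore $[q,g]'=-2ie^{ikx}m_1'g$, that is,
\begin{equation}\label{ident}
[q,g](x)=2i\int_x^\infty e^{iky}\,m_1'(y)\,g(y)\,dy .
\end{equation}
By Lemma \ref{gron}, $|[q,g]|\le2K\sup_{I_1}|g|$ on $I_1$. Now (\ref{keyest})
follows from
\[
[\dot f_1,g](0)=[q,g](0)+if_1(0)g(0).
\]
Next take $g=f_1$ and $g=\bar f_1$, both bounded by $K$ on $I_1$. Since
$[f_1,\bar f_1]=2ik$,
\[
2ik\,q=[q,\bar f_1]\,f_1-[q,f_1]\,\bar f_1 ,
\]
and so $2k|\dot m_1|=2k|q|\le4K^3$ on $I_1$.\bull

The solutions $f_1,\bar f_1$ are independent, so $f_2=a\bar f_1+bf_1$, where
\begin{equation}\label{ab}
2ik\,a(k)=[f_1,f_2],\qquad 2ik\,b(k)=[f_2,\bar f_1].
\end{equation}
Substituting into $[f_2,\bar f_2]=-2ik$ gives the conservation of flux,
$|a|^2=1+|b|^2$, and then $f_1=a\bar f_2-\bar bf_2$. The transmission and
reflection coefficients $T:=1/a$, $R_1:=b/a$ and $R_2:=-\bar b/a$ thus have
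modulus at most one, and
\begin{equation}\label{rel}
Tf_2=\bar f_1+R_1f_1,\qquad Tf_1=\bar f_2+R_2f_2 .
\end{equation}

\begin{theorem}\label{scat}
For all $k>0$ we have $|k\dot T|\le7K^2$ and $|k\dot R_j|\le14K^2$, $j=1,2$.
\end{theorem}

\noindent{\it Proof:} By (\ref{rel}) and Lemma \ref{gron},
\[
\sup_{I_1}|f_2|\le2K|a|,\qquad \sup_{I_2}|f_1|\le2K|a| .
\]
Evaluate the Wronskians in (\ref{ab}) at $x=0$ and differentiate in $k$:
\[
2i(a+k\dot a)=[\dot f_1,f_2](0)-[\dot f_2,f_1](0),\qquad
2i(b+k\dot b)=[\dot f_2,\bar f_1](0)-\overline{[\dot f_1,\bar f_2](0)} .
\]
By (\ref{keyest}), each of the four terms on the right has modulus at most
$6K^2|a|$. Since $|b|\le|a|$, we conclude that
\[
|k\dot a|\le7K^2|a|,\qquad |k\dot b|\le7K^2|a| .
\]
The theorem follows from the quotient rule and $|a|\ge1$.\bull

\begin{lemma}\label{osc}
Let $A\in C_0^1((0,\infty))$ satisfy $|A|\le M$ and $|k\dot A|\le M$. Then
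\[
\left|\int_0^\infty e^{-itk^2+ik\xi}A(k)\,dk\right|\le\frac{7M}{\sqrt{|t|}},
\qquad \xi\in\R,\ t\neq0 .
\]
\end{lemma}

\noindent{\it Proof:} The hypotheses are invariant under conjugation and under
dilations of $k$, so we may take $t=1$. Let $k_0:=\xi/2$ and
$E:=\{k\ge1:|k-k_0|\ge1\}$. The set $(0,\infty)\setminus E$ has measure at most
$3$ and contributes at most $3M$. The set $E$ consists of at most two intervals,
with at most three finite endpoints in all. On $E$ we integrate by parts, the
derivative of the phase being $-2(k-k_0)$. This bounds the contribution of $E$
by
\[
\frac{3M}2+\frac M2\int_E\left(\frac1{k\,|k-k_0|}+\frac1{(k-k_0)^2}\right)dk
\le\frac{3M}2+\frac M2\bigl(\sqrt2+2\bigr)\le4M .
\]
Here we used $\int_Ek^{-2}dk\le1$, $\int_E(k-k_0)^{-2}dk\le2$ and the
Cauchy--Schwarz inequality.\bull

\begin{lemma}\label{cut}
Let $\chi\in C_0^1((0,\infty))$ satisfy $|\chi|\le1$ and $|k\dot\chi|\le1$. For
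$t\neq0$ put $\Phi(\lambda):=e^{-it\lambda}\chi(\sqrt\lambda)$ if $\lambda>0$,
and $\Phi(\lambda):=0$ otherwise. Then
\begin{equation}\label{cutest}
|(\Phi(H)\phi,\psi)|\le\frac{85\,e^{4\rho}}{\sqrt{|t|}}\,
\|\phi\|_{L^1}\|\psi\|_{L^1},\qquad \phi,\psi\in C_0^\infty(\R).
\end{equation}
\end{lemma}

\noindent{\it Proof:} For $k$ in the open first quadrant, the kernel of
$(H-k^2)^{-1}$ is the Green function. It is symmetric in $x,y$ and equals
$-f_2(x,k)f_1(y,k)/[f_1,f_2]$ for $x\le y$. As $a\neq0$, it extends continuously
to $k>0$, locally uniformly in $x,y$, with the value $\frac i{2k}F(x,y,k)$,
where
\[
F(x,y,k):=T(k)\,f_2(x,k)\,f_1(y,k),\qquad x\le y .
\]
The kernel of $(H-\bar k^2)^{-1}$ is the complex conjugate. Stone's formula,
\[
(\Phi(H)\phi,\psi)=\lim_{\epsilon\downarrow0}\frac1{2\pi i}\int\Phi(\lambda)
\Bigl(\bigl[(H-\lambda-i\epsilon)^{-1}-(H-\lambda+i\epsilon)^{-1}\bigr]\phi,\psi\Bigr)
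d\lambda ,
\]
now shows that $\Phi(H)$ has the symmetric kernel
\begin{equation}\label{kernel}
\frac1\pi\int_0^\infty e^{-itk^2}\chi(k)\,\mathrm{Re}\,F(x,y,k)\,dk,\qquad x\le y .
\end{equation}
By (\ref{rel}),
\begin{equation}\label{cases}
F=\begin{cases}
e^{ik(y-x)}\,T\,m_2(x)\,m_1(y), & x\le0\le y,\\[3pt]
e^{ik(y-x)}\,\overline{m_1(x)}\,m_1(y)+e^{ik(x+y)}R_1\,m_1(x)\,m_1(y),
 & 0\le x\le y,\\[3pt]
e^{ik(y-x)}\,m_2(x)\,\overline{m_2(y)}+e^{-ik(x+y)}R_2\,m_2(x)\,m_2(y),
 & x\le y\le0 .
\end{cases}
\end{equation}
Here each $m_j$ is evaluated on $I_j$. So $\chi\,\mathrm{Re}\,F$ is a sum of at
most four terms $\frac12e^{ik\xi}A(k)$ with $\xi$ real, where $A$ is, up to
conjugation of factors, the product of $\chi$, one of $1,T,R_1,R_2$, and two
factors $m_j$. Lemmas \ref{gron} and \ref{key} and Theorem \ref{scat} give
\[
|A|\le K^2,\qquad |k\dot A|\le K^2+14K^4+4K^4\le19K^4 .
\]
By Lemma \ref{osc}, the modulus of (\ref{kernel}) is at most
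$\frac2\pi\cdot7\cdot19\,K^4|t|^{-1/2}\le85K^4|t|^{-1/2}$.\bull

\noindent{\it Proof of Theorem \ref{main}:} Let now $V\in L^1_1$, and choose
real $V_n\in C_0^\infty$ with $V_n\to V$ in $L^1_1$. Their first moments
$\rho_n$ tend to $\rho$, and their forms satisfy
\[
|h_n(\phi)-h(\phi)|\le\|V_n-V\|_{L^1}\|\phi\|_{L^\infty}^2
\le\|V_n-V\|_{L^1}\|\phi\|_{W_1}^2 .
\]
If closed semibounded forms with a common domain converge uniformly on the unit
ball of that domain, then the associated operators converge in the norm
resolvent sense. In that case $\Phi(H_n)\to\Phi(H)$ in norm for every continuous
$\Phi$ of compact support \cite[Theorems VIII.25(c) and VIII.20(a)]{RS}. Hence
(\ref{cutest}) passes from $H_n$ to $H$.

Fix $\eta\in C_0^\infty(\R)$ with $\eta(0)=1$, $|\eta|\le1$ and $|\eta'|\le1$.
Apply (\ref{cutest}) with $\chi(k)=\eta(N^{-1}\log k)$, $N\ge1$. As
$N\to\infty$ these functions tend to $1$ boundedly on $(0,\infty)$, so $\Phi(H)$
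tends strongly to $e^{-itH}\mathbf 1_{(0,\infty)}(H)$. This operator therefore
satisfies the bound (\ref{cutest}) too. By (\ref{Pc}), density and duality, we
obtain (\ref{est}).\bull

\noindent{\it Proof of Corollary \ref{Lp}:} Apply the Riesz--Thorin theorem to
(\ref{est}) and the bound $\|e^{-itH}P_c\|_{\B(L^2)}\le1$.\bull

\section{Measure Potentials}

\noindent{\it Proof of Corollary \ref{meas}:} The form $h$ is closed and
semibounded on $W_1$, because
$\|\phi\|_{L^\infty}^2\le\|\phi\|_{L^2}\|\phi'\|_{L^2}$. Let $V_n$ be the
convolution of $\mathbf 1_{[-n,n]}\,\mu$ with a smooth probability density
supported in $[-1/n,1/n]$. Then $V_n\in C_0^\infty$ and
$\rho_n\le\rho+|\mu|(\R)/n$. Since
$\bigl||\phi(x)|^2-|\phi(y)|^2\bigr|\le2|x-y|^{1/2}\|\phi\|_{W_1}^2$, we have
\[
|h_n(\phi)-h(\phi)|\le\Bigl(2n^{-1/2}|\mu|(\R)+|\mu|(\{|x|>n\})\Bigr)
\|\phi\|_{W_1}^2 .
\]
The two limits in the proof of Theorem \ref{main} can now be taken exactly as
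before.\bull

\end{document}
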